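\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dp}{\texorpdfstring{$\mathsf{D}_n^+$}{Dn+}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{Id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Local Energy Optimality of \Dp: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that $\mathsf{D}_n^+$ locally minimizes the energy for the Gaussian potential $f_c(r)=e^{-cr}$, among periodic sets of the same point density, once $c$ exceeds a constant depending only on~$n$. Coulangeon and Sch\"urmann stated this for odd $n\geq 9$. Our tools are the convexity of the exponential function and Parseval's identity on a finite abelian group. The proof covers every $n\geq 8$, and it gives a neighbourhood which depends neither on the period nor on~$c$.
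\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How should mutually repelling points be arranged in Euclidean space, at a given density, so that their energy is least? Cohn and Kumar \cite{CK} call a configuration \emph{universally optimal} if it answers this question for all completely monotonic functions of the squared distance, the basic case being the Gaussians $f_c(r)=e^{-cr}$ with $c>0$. The lattice $\mathsf{E}_8$ and the Leech lattice have this property \cite{CKMRV}. Computations of Cohn, Kumar and Sch\"urmann \cite{CKS} drew attention to a candidate which is not a lattice, the union $\mathsf{D}_9^+$ of two cosets of the root lattice $\mathsf{D}_9$.

This led Coulangeon and Sch\"urmann to a local study of the sets $\mathsf{D}_n^+$. Their main result \cite[Theorem~8.1]{CS18} says that, for odd $n\geq 9$, the set $\mathsf{D}_n^+$ is locally $f_c$-optimal among periodic sets for all $c$ beyond some constant $c_n$. A single threshold has to serve for all period lattices. Their argument treats the Hessian shell by shell. It uses a reordering of the energy, spherical $3$-designs, invariants of the Weyl group, coefficient bounds for cusp forms of half-integral weight, and estimates for representation numbers of quadratic forms. The reordering step is moreover not valid for general periods (see Remark~\ref{rem:shell}). We know of no other proof.

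In this paper we prove the theorem from scratch, for all $n\geq 8$ and in a neighbourhood independent of the period and of~$c$ (Theorem~\ref{thm:main}). We single out two kinds of pairs of points: the closest pairs within a coset, and the closest pairs between the two cosets. For all other pairs we replace the potential by its tangent line. The pairs singled out act as springs whose stiffness, relative to the resulting loss, grows with~$c$. It then suffices to show that these springs hold the set rigid, uniformly in the period, and this follows from the triangles formed by the roots.

Several ideas used here have earlier sources. Among lattices and for steep power laws, the principle that perfection of the first shell makes a critical point a local minimum goes back to Delone and Ryshkov \cite{DR}. Our rigidity estimate is a \emph{discrete Korn inequality}; such inequalities and their proof by Fourier analysis are familiar in the stability theory of crystals \cite{HO,SS}. Closest to our method is Lebl\'e's work on the hexagonal lattice \cite{Leb}. He groups the pairs as we do in \eqref{eq:energy}, measures a perturbation on the first shell, and derives a Korn inequality for hexagons from Plancherel's formula. Our Lemma~\ref{lem:char} is an analogue for $\mathsf{D}_n$, without an explicit constant, of the geometric lemma in \cite[\S 2.7]{Leb}. No result of these papers is assumed below.

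\medskip

Section~\ref{sec:prelim} fixes definitions and notation. In Section~\ref{sec:energy} we bound the change of energy from below by a gain minus a loss. Section~\ref{sec:rigid} contains the rigidity estimate, and in Section~\ref{sec:conclusion} we deduce that the gain exceeds the loss.

\section{Preliminaries on periodic sets and \Dp}\label{sec:prelim}

We write $x\cdot y$ for the standard scalar product, extended bilinearly to $\C^n$, and $|x|$ for the Euclidean or Hermitian norm. For a real symmetric matrix $H$ we put $|H|^2=\Tr (H^2)$. The notation $a\ll b$ means $a\leq Cb$ with a constant $C$ that \emph{depends only on $n$}.

\subsection*{Local optimality}

A \emph{periodic set} in $\R^n$ is a disjoint union $X=\bigcup_{i=1}^m(t_i+L_0)$ of cosets of a full-rank lattice $L_0$. Its energy
\[
E(f,X)=\frac1m\sum_{i=1}^m\ \sum_{y\in X\setminus\{t_i\}} f(|y-t_i|^2)
\]
is the same for all such representations of $X$. We use the notion of local optimality from \cite{CS12,CS18}.

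\begin{defn}\label{def:opt}
The set $X$ is \emph{locally $f$-optimal} if, for each of its representations $\bigcup_i(t_i+L_0)$, it has least energy among the sets $\bigcup_i(t_i'+gL_0)$ with $g\in\SL(n,\R)$ close enough to $\id$ and each $t_i'$ close enough to $t_i$.
\end{defn}

\subsection*{The set \Dp}

From now on $n\geq 8$ and
\[
D=\mathsf{D}_n=\{x\in\Z^n : x_1+\dots+x_n \text{ even}\},\qquad
D'=(\tfrac12,\dots,\tfrac12)+D,\qquad
\Lambda=\mathsf{D}_n^+=D\cup D'.
\]
Both $D$ and $D'$ are invariant under permutations of the coordinates and under changing the signs of two coordinates.

The shortest nonzero vectors of $D$ are the \emph{roots} $\pm e_i\pm e_j$ with $i\neq j$, of squared length~$2$. They form a set $R$ which contains a basis of the lattice $D$. The shortest vectors of $D'$ are the vectors $(\pm\frac12,\dots,\pm\frac12)$ with an even number of minus signs, of squared length $n/4\geq 2$. They form a set $S$ which spans $\R^n$, because $S-S$ contains $R$.

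\subsection*{Deformations}

\begin{defn}
A \emph{deformation} of $\Lambda$ is a pair $(H,u)$, where $H$ is a real symmetric matrix with $\det(\id+H)=1$, and $u\colon\Lambda\to\R^n$ is periodic under some sublattice $L\subseteq D$ of finite index. Its \emph{size} is $\max(|H|,\sup|u|)$, and the deformed set is
\[
\Lambda(H,u)=\{x+Hx+u(x) : x\in\Lambda\}.
\]
\end{defn}

We always assume that the size is at most $\frac14$. Distinct points then stay at distance at least $\frac34\sqrt2-\frac12>0$. Hence $\Lambda(H,u)$ is a union of $|\Lambda/L|$ cosets of $(\id+H)L$ and has the same point density as $\Lambda$.

Up to a rotation, every competitor of $\Lambda$ in Definition~\ref{def:opt} has this form. Indeed, take the polar decomposition $g=U(\id+H)$, put $u=U^{-1}t_i'-(\id+H)t_i$ on $t_i+L_0$, and let $L=4L_0\subseteq 4\Lambda\subseteq D$. The competitor is $U\Lambda(H,u)$, and the size of $(H,u)$ tends to $0$ as $g\to\id$ and $t_i'\to t_i$.

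\section{Energy of a deformed set}\label{sec:energy}

A deformation changes the vector from $x$ to $x+w$ by
\[
d_w(x)=Hw+u(x+w)-u(x).
\]
We regard $d_w$ as a function on $\Lambda$ if $w\in D$, and as a function on $D$ if $w\in D'$. For an $L$-periodic function $F$, let $\langle F\rangle$ be its mean over its domain modulo $L$, and put $\|F\|^2=\langle |F|^2\rangle$. Then
\begin{equation}\label{eq:energy}
E(f_c,\Lambda(H,u))=\sum_{0\neq w\in\Lambda}\big\langle e^{-c|w+d_w|^2}\big\rangle .
\end{equation}
Here the terms with $w\in D$ account for the pairs of points in the same coset. The terms with $w\in D'$ list the other pairs in only one of their two orders, which is compensated by $|D/L|=\frac12|\Lambda/L|$. Since $|d_w|\leq(|w|+2)/4$, all our series converge absolutely.

The stretching of the two kinds of closest pairs is measured by
\[
A=\sum_{\alpha\in R}\|\alpha\cdot d_\alpha\|^2
\qquad\text{and}\qquad
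B=\sum_{s\in S}\|s\cdot d_s\|^2 .
\]

\begin{proposition}\label{prop:lower}
For every $K>0$ there is an $\varepsilon\in(0,\frac14]$, depending only on $n$ and $K$, such that for all deformations of size at most $\varepsilon$ and all $c\geq K$,
\begin{equation}\label{eq:lower}
\begin{split}
\frac{E(f_c,\Lambda(H,u))-E(f_c,\Lambda)}{2c}\ \geq\ & K\big(e^{-2c}A+e^{-cn/4}B\big)\\
&-\sum_{0\neq w\in\Lambda}e^{-c|w|^2}\big(\|d_w\|^2+|w|^2|H|^2\big).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:energy}, the left side equals $\sum_{w\neq 0} e^{-c|w|^2}\langle\psi_c(w,d_w)\rangle$, where
\[
\psi_c(w,d)=\frac{e^{-c\delta}-1}{2c},\qquad \delta=2\,w\cdot d+|d|^2 .
\]
As $c\mapsto e^{-c\delta}$ is convex, $\psi_c$ is nondecreasing in $c$ and is at least $-\delta/2$. In particular
\begin{equation}\label{eq:far}
\psi_c(w,d)\geq -w\cdot d-|d|^2\qquad\text{for all $w$ and $d$.}
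\end{equation}
For fixed $K$ and $w$, Taylor's formula gives $\psi_K(w,d)=-w\cdot d-\frac12|d|^2+K(w\cdot d)^2+O(|d|^3)$. Since $R\cup S$ is finite, we can therefore choose $\varepsilon$ so that
\begin{equation}\label{eq:near}
\psi_c(w,d)\geq\psi_K(w,d)\geq -w\cdot d-|d|^2+K(w\cdot d)^2
\end{equation}
whenever $w\in R\cup S$, $|d|\leq(|w|+2)\varepsilon$ and $c\geq K$. We apply \eqref{eq:near} for $w\in R\cup S$ and \eqref{eq:far} for all other $w$, with $d=d_w(x)$. This gives \eqref{eq:lower}, provided that the linear terms satisfy
\begin{equation}\label{eq:linear}
\sum_{w\in\Lambda}e^{-c|w|^2}\,w\cdot\langle d_w\rangle\ \leq\ |H|^2\sum_{w\in\Lambda}e^{-c|w|^2}|w|^2 .
\end{equation}

We have $\langle d_w\rangle=Hw$ for $w\in D$ and $\langle d_w\rangle=Hw+b$ for $w\in D'$, where $b$ is the mean of $u$ on $D'$ minus its mean on $D$. By the symmetries of the two cosets, the vector $\sum_{w\in D'}e^{-c|w|^2}w$ vanishes and the matrix $\sum_{w\in\Lambda}e^{-c|w|^2}ww^t$ is scalar. So the left side of \eqref{eq:linear} is $\frac1n(\Tr H)\sum_{w}e^{-c|w|^2}|w|^2$. Finally, $\log(1+t)\geq t-t^2$ for $|t|\leq\frac14$. Summing over the eigenvalues of $H$ gives $0=\log\det(\id+H)\geq\Tr H-|H|^2$, and \eqref{eq:linear} follows.
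\end{proof}

\section{The rigidity of \Dp}\label{sec:rigid}

We now bound each term of the sum in \eqref{eq:lower} by $A$ and $B$. Uniformity in the period comes from the following lemma.

\begin{lemma}\label{lem:char}
For every homomorphism $\chi$ from $D$ to the unit circle, every $w\in D$ and every $z\in\C^n$,
\[
|\chi(w)-1|^2\,|z|^2\ \ll\ |w|^2\sum_{\alpha\in R}|\chi(\alpha)-1|^2\,|\alpha\cdot z|^2 .
\]
\end{lemma}

\begin{proof}
The function $\rho(w)=|\chi(w)-1|$ satisfies $\rho(w+w')\leq\rho(w)+\rho(w')$. Let $M$ be its maximum on $R$. Expanding $w$ in a basis of roots, we get $\rho(w)\ll|w|M$.

We claim that $R'=\{\alpha\in R:\rho(\alpha)\geq M/2\}$ spans $\R^n$. Let the maximum be attained at the root $p+q$, with $p=\pm e_i$ and $q=\pm e_j$. For each $v=\pm e_k$ with $k\neq i,j$, this root is the sum of the roots $p+v$ and $q-v$, so at least one of these two lies in $R'$. As $p+q\in R'$, the span of $R'$ contains both. It thus contains all $p\pm e_k$ and $q\pm e_k$ with $k\neq i,j$, which proves the claim.

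Since $R$ has only finitely many spanning subsets, we have $|z|^2\ll\sum_{\alpha\in R'}|\alpha\cdot z|^2$ with a constant independent of $\chi$. Hence
\[
\rho(w)^2|z|^2\ \ll\ |w|^2M^2\sum_{\alpha\in R'}|\alpha\cdot z|^2\ \leq\ 4|w|^2\sum_{\alpha\in R}\rho(\alpha)^2|\alpha\cdot z|^2. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:rigid}
Every deformation satisfies
\begin{enumerate}
\item $|H|^2\ll A$;
\item $\|d_w\|^2\ll|w|^2A$ for all $w\in D$;
\item $\|d_w\|^2\ll|w|^2(A+B)$ for all $w\in D'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The mean of $\alpha\cdot d_\alpha$ is $\alpha\cdot H\alpha$, so $(\alpha\cdot H\alpha)^2\leq A$ for every root $\alpha$. The numbers $\alpha\cdot H\alpha=h_{ii}+h_{jj}\pm2h_{ij}$ determine all $h_{ij}$ and all $h_{ii}+h_{jj}$ with $i\neq j$. As $n\geq 3$, every entry of $H$ is a fixed linear combination of them.

(2) The finite abelian group $D/L$ acts on $\Lambda/L$ by translation. Decompose $u=\sum_\chi u_\chi$ according to its characters, so that $u_\chi\colon\Lambda/L\to\C^n$ satisfies $u_\chi(x+w)=\chi(w)u_\chi(x)$ for $w\in D$. Then $d_w=Hw+\sum_{\chi\neq1}(\chi(w)-1)u_\chi$, and Parseval's identity gives
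\[
\|d_w\|^2=|Hw|^2+\sum_{\chi}|\chi(w)-1|^2\|u_\chi\|^2,\qquad
A\geq\sum_{\chi}\sum_{\alpha\in R}|\chi(\alpha)-1|^2\|\alpha\cdot u_\chi\|^2 .
\]
Apply Lemma~\ref{lem:char} to $z=u_\chi(x)$, average over $x$ and sum over $\chi$. This shows that $\|d_w\|^2-|Hw|^2\ll|w|^2A$. By (1), also $|Hw|^2\ll|w|^2A$.

(3) For $s\in S$ and $x\in D$ we have $w-s\in D$, $|w-s|\leq2|w|$ and
\[
d_w(x)=d_s(x)+d_{w-s}(x+s).
\]
As $x+s$ runs through half of $\Lambda/L$, the last term has mean square at most $2\|d_{w-s}\|^2$, which is $\ll|w|^2A$ by (2). Since $S$ spans $\R^n$, we obtain
\[
\|d_w\|^2\ \ll\ \sum_{s\in S}\|s\cdot d_w\|^2\ \ll\ \sum_{s\in S}\|s\cdot d_s\|^2+|w|^2A\ \leq\ |w|^2(A+B). \qedhere
\]
\end{proof}

\section{Conclusion and remarks}\label{sec:conclusion}

\begin{theorem}\label{thm:main}
For every $n\geq8$ there are constants $c_n,\varepsilon_n>0$ such that $\Lambda=\mathsf{D}_n^+$ satisfies
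\[
E(f_c,\Lambda(H,u))\geq E(f_c,\Lambda)
\]
for all $c\geq c_n$ and all deformations of size at most $\varepsilon_n$, whatever their period. Equality holds only if $H=0$ and $u$ is constant. In particular, $\mathsf{D}_n^+$ is locally $f_c$-optimal among periodic sets for all $c\geq c_n$.
\end{theorem}

\begin{proof}
Let $c\geq1$ and put $Q=e^{-2c}A+e^{-cn/4}B$. If $|w|^2\geq\mu$, then $e^{-c|w|^2}\leq e^{-c\mu}e^{\mu-|w|^2}$. Taking $\mu=2$ and $\mu=n/4$, we find
\[
\sum_{0\neq w\in D}e^{-c|w|^2}|w|^2\ll e^{-2c},\qquad
\sum_{w\in D'}e^{-c|w|^2}|w|^2\ll e^{-cn/4}.
\]
Proposition~\ref{prop:rigid} now gives
\[
\sum_{0\neq w\in\Lambda}e^{-c|w|^2}\big(\|d_w\|^2+|w|^2|H|^2\big)\ \ll\ e^{-2c}A+e^{-cn/4}(A+B)\ \leq\ 2Q,
\]
where the last step uses $n\geq 8$. So this sum is at most $CQ$, with $C>0$ depending only on~$n$. Apply Proposition~\ref{prop:lower} with $K=c_n=C+1$, and let $\varepsilon_n$ be the resulting $\varepsilon$. For $c\geq c_n$ and deformations of size at most $\varepsilon_n$ we get
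\[
E(f_c,\Lambda(H,u))-E(f_c,\Lambda)\ \geq\ 2c\,Q\ \geq\ 0.
\]
If the energies are equal, then $A=B=0$. By Proposition~\ref{prop:rigid} this forces $H=0$ and $u(w)-u(0)=d_w(0)=0$ for all $w\in\Lambda$. The last assertion follows from the description of the competitors at the end of Section~\ref{sec:prelim}.
\end{proof}

\begin{rem}\label{rem:shell}
It is tempting to replace Lemma~\ref{lem:char} by the fact that the shells are spherical $2$-designs. In \cite[\S7.1]{CS18} this is done after the reordering of \cite[Lemma~5.2]{CS18}, with the conclusion that every shell contributes nonnegatively to the translational part of the Hessian when $c\geq n/4$. That conclusion fails. Take $H=0$, and let $u(x)=(-1)^{x_1}e_2$ on $D$ and $u=0$ on $D'$. In this direction the roots contribute a positive multiple of
\[
\sum_{\alpha\in R}\big(2c\,\|\alpha\cdot d_\alpha\|^2-\|d_\alpha\|^2\big).
\]
Only the $4(n-1)$ roots $\pm e_1\pm e_k$ have $d_\alpha\neq0$. For these, $\|d_\alpha\|^2=2$, while $\|\alpha\cdot d_\alpha\|^2$ is $2$ if $k=2$ and $0$ otherwise. The sum is therefore $8(2c-n+1)$, which is negative for $c<(n-1)/2$. The reason is that $d_\alpha$ varies with $\alpha$. As Lebl\'e explains in \cite[\S2.7]{Leb}, the same difficulty affects \cite{CS12}, for which the authors issued an erratum. By Theorem~\ref{thm:main}, the statement of \cite[Theorem~8.1]{CS18} is nevertheless correct for all periods.
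\end{rem}

Because $\varepsilon_n$ does not depend on $c$, the inequality of Theorem~\ref{thm:main} can be integrated against any positive measure on $[c_n,\infty)$. The same neighbourhood thus serves for all mixtures of these Gaussians. The constant $c_n$ is effective, as it comes from finitely many quadratic forms and two rapidly convergent series, but we have not computed it. Our argument says nothing about small $c$, where the closest pairs no longer dominate, and so it does not decide whether $\mathsf{D}_9^+$ is locally $f_c$-optimal for every $c>0$.

\end{document}
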